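\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Indices and minimal log discrepancies at most one]{Indices and minimal log discrepancies at most one: weighted blow-ups in arbitrary codimension}
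\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Shokurov's ACC and index conjectures for klt singularities of any dimension whose minimal log discrepancy is at most $1$, provided that the graded ring of a divisor computing it, taken on a Gorenstein cover, is generated in a bounded number of degrees. When the minimal log discrepancy is computed by a weighted blow-up with integral tangent cone in bounded embedding dimension, we deduce the gap theorem for non-canonical singularities, a bound for the indices of strictly canonical singularities, and a finiteness theorem for the weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fujino \cite{Fu} asked for bounds on B-pluricanonical representations with a local aim. He wanted to bound the Cartier index of the canonical divisor at a point of minimal log discrepancy zero. Jiang and Liu \cite{JL} obtained such bounds for surfaces and deduced the index conjecture for slc log Calabi--Yau threefolds. The global index conjecture is now known in every dimension \cite{OAI1}. For klt singularities the local problem remains open. It is the second of the following conjectures of Shokurov (see \cite{Sh, Ka1}).

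\begin{conj}\label{conj}
Let $n$ be a positive integer and $I\subset(0,1]$ a set satisfying the DCC. Consider klt germs $(x\in X,B)$ of dimension $n$ with coefficients in $I$.
\begin{enumerate}
\item The set of the numbers $\mld_x(X,B)$ satisfies the ACC.
\item If $I$ is a finite set of rational numbers, then the Cartier index of $K_X+B$ at $x$ is bounded in terms of $n$, $I$ and $\mld_x(X,B)$.
\end{enumerate}
\end{conj}

\begin{rem}
Part (2) fails without the klt assumption, by an example of Nakamura and Shibata \cite{NS3}. Part (1) would give termination of flips, by \cite{Sh} and Landi's semicontinuity theorem \cite{La}.
\end{rem}

Two cases with $B=0$ have received particular attention. The \emph{gap conjecture} says that minimal log discrepancies do not accumulate to $1$ from below. The other case says that \emph{strictly canonical} singularities, the canonical ones with $\mld_x(X)=1$, have bounded index. For threefolds the first is due to Jiang \cite{Ji}, with the optimal constant found by Liu and Xiao \cite{LX}, and the second is due to Kawakita \cite{Ka1}. These proofs use the classification of terminal threefold singularities.

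In higher dimension, Conjecture \ref{conj} is known for toric singularities \cite{Bo, Am1, Am2} and for quotient singularities \cite{NS1, NS2}. Part (1) is known for exceptional singularities \cite{HLS} and when the local volume is bounded below \cite{HLQ}. The klt complements of bounded index constructed in \cite{OAI2} need not preserve the minimal log discrepancy, so they do not give either part.

We treat singularities with arbitrary equations, under a condition on a divisor $E$ computing the minimal log discrepancy. Suppose first that $B=0$, and let $V\to X$ be the index one cover, with group $G$. The order of vanishing along $E$ filters the functions on $V$. The associated graded ring is graded by this order and by the characters of $G$. We write $M(E)$ for the number of distinct degrees of its minimal generators. This number is finite whenever $E$ has log discrepancy at most $1$. Definitions \ref{def-cover} and \ref{def-M} extend it to pairs.

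\begin{thm}\label{main}
Let $n,M$ be positive integers and $I\subset(0,1]$ a set satisfying the DCC. Consider klt germs $(x\in X,B)$ of dimension $n$, with a Gorenstein cover having group $G$ and coefficients in $I$, and with a prime divisor $E$ over $x$ such that
\[
a(E,X,B)=\mld_x(X,B)\le 1\quad\text{and}\quad M(E)\le M.
\]
\begin{enumerate}
\item The set of the numbers $\mld_x(X,B)$ satisfies the ACC.
\end{enumerate}
Suppose in addition that $I$ is a finite set of rational numbers and that $\mld_x(X,B)$ is a given number $a$.
\begin{enumerate}
\item[(2)] There is a positive integer $m$, depending only on $n,M,I,a$, such that $m(K_X+B)$ is Cartier at $x$.
\item[(3)] If $E$ is the only divisor computing $\mld_x(X,B)$, then $|G|$ and the orders along $E$ of the minimal generators lie in a finite set depending only on $n,M,I,a$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{main} does not prove Conjecture \ref{conj} in full. The argument needs the minimal log discrepancy to be at most $1$, and we do not know how to remove the dependence on $M$. On the other hand, no bound is assumed on $|G|$, on the sizes of the degrees, or on the degrees of the equations. The cover need not be a complete intersection or a cone, and no lower bound on its local volume is assumed. The divisor $E$ need not be an lc place of a complement.
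\end{rem}

The hypothesis holds for weighted blow-ups. Let $V\subset\mathbb A^M$ be a variety through the origin, invariant under a finite diagonal group $G$. Give positive rational weights to the coordinates. If the weighted tangent cone of $V$ is integral, the weights define a prime divisor over $V/G$. We say that this divisor \emph{comes from a weighted blow-up in $\mathbb A^M$}.

\begin{cor}\label{cor-weighted}
For every $M$ there are a real number $\delta>0$ and a positive integer $m$ with the following property. Let $V$ and $G$ be as above, with $V$ normal, $K_V$ Cartier, and $G$ acting freely in codimension one. Suppose that $x\in X=V/G$ is klt and that $\mld_x(X)$ is computed by a divisor $E$ coming from a weighted blow-up in $\mathbb A^M$.
\begin{enumerate}
\item If $\mld_x(X)<1$, then $\mld_x(X)\le1-\delta$.
\item If $\mld_x(X)=1$, then $mK_X$ is Cartier at $x$.
\item If $\mld_x(X)=1$ and $E$ is the only crepant divisor over $x$, then $|G|\le m$, and the orders along $E$ of the minimal generators of the tangent cone lie in a finite set depending only on $M$.
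\end{enumerate}
\end{cor}

For $V=\mathbb A^M$ and $G\subset\mathrm{SL}_M$, part (3) is Hensley's bound \cite{He} for the volume of a lattice simplex with exactly one interior lattice point.

The proof starts from two classical ideas. The first is Reid's criterion \cite[Section 4]{Re}. For a quotient of a hypersurface it tests canonicity against every weight vector, however bad the corresponding tangent cone is. Proposition \ref{prop-key} is a substitute in arbitrary codimension. It applies to all lattice weights that differ slightly from a multiple of the given weights. We prove it by estimating the dualizing module of a Rees algebra, which may be non-normal, before and after a base change. The twisted algebras that occur are like those used for arc spaces in \cite{NS1}.

The second idea is the compactness of the set of closed subgroups of a torus. It goes back to Lawrence \cite{Law} and was applied to toric singularities by Borisov and Ambro. We apply it to the group generated by the weight lattice together with the line through the given weights. This is why the weights may be arbitrarily large.

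\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\C$, and our terminology for pairs is that of \cite{KM}, except that $a(F,X,B)$ denotes the \emph{log} discrepancy. In a germ $(x\in X,B)$, the point $x$ is closed, $X$ is affine of dimension $n\ge2$, and $B$ is an effective $\R$-divisor. We shrink $X$ around $x$ when needed. A divisor \emph{over $x$} is a prime divisor over $X$ with center $x$, and $\mld_x(X,B)$ is the least log discrepancy of such a divisor.

Let a finite abelian group $G$ act on a variety. A function or form $f$ has \emph{character} $\chi$ if $h^*f=\chi(h)f$ for all $h\in G$. We define $\langle\chi,h\rangle\in\Q/\Z$ by $\chi(h)=\exp(2\pi\sqrt{-1}\langle\chi,h\rangle)$. All congruences are modulo $\Z$.

\subsection{Valuations}
A \emph{divisorial valuation} is a valuation $u=c\ord_F$ with $c\in\Q_{>0}$. For a pair $(X,B)$ and a nonzero rational top form $\theta$ we put
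\[
A_{X,B}(u)=c\,a(F,X,B),\qquad A_\theta(u)=c\,(1+\ord_F\theta).
\]
Both are zero on the trivial valuation. By the ramification formula, they are unchanged when $u$ is extended to a finite cover and $K_X+B$ or $\theta$ is pulled back; see the proof of \cite[Proposition 5.20]{KM}.

The next lemma is standard; compare \cite[Section 4]{BHJ}.

\begin{lem}\label{lem-gauss}
Let $V$ be a variety, and let $\C^*$ act on $\C(V)(\sigma)$ by scaling $\sigma$. Let $u$ be an extension to $\C(V)(\sigma)$ of an invariant divisorial valuation of a $\C^*$-stable subfield of finite index. Then $u_0=u|_{\C(V)}$ is divisorial or trivial, and
\begin{equation}\label{eq-gauss}
u\Big(\sum_l\varphi_l\sigma^l\Big)=\min_l\big(u_0(\varphi_l)+l\,u(\sigma)\big),\qquad\varphi_l\in\C(V).
\end{equation}
For a nonzero rational top form $\Omega$ on $V$ and $c\in\Z$, we have
\[
A_{\sigma^c\Omega\wedge d\log\sigma}(u)=A_\Omega(u_0)+c\,u(\sigma).
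\]
\end{lem}

\begin{proof}
The divisible group $\C^*$ acts trivially on the finite set of extensions, so $u$ is invariant. Each term of a Laurent polynomial in $\sigma$ is a linear combination of translates of that polynomial, and \eqref{eq-gauss} follows. Abhyankar's inequality shows that $u_0$ is divisorial or trivial. Take a smooth model $V'$ with a prime divisor $F$ such that $u_0$ is a multiple of $\ord_F$. Then $u$ is monomial on $V'\times\mathbb P^1$ with respect to $F\times\mathbb P^1$ and the divisors $\sigma=0,\infty$. This gives the last formula.
\end{proof}

A valuation given by \eqref{eq-gauss} is called a \emph{Gauss extension} of $u_0$.

\subsection{Gorenstein covers and generating degrees}

\begin{defn}\label{def-cover}
A \emph{Gorenstein cover} of a klt germ $(x\in X,B)$, \emph{with coefficients in $I$}, is a finite Galois cover $\pi\colon V=\Spec R\to X$ with abelian group $G$ such that $V$ is normal, $\pi^{-1}(x)$ is one point $o$, $K_V$ is Cartier, and
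\[
\pi^*(K_X+B)=K_V+B_V,\qquad B_V=\sum_{k=1}^qb_k\Div(f_k).
\]
Here $b_k\in I$, and each $f_k\in\fm_o$ is an eigenfunction for $G$.
\end{defn}

If $K_X$ and the components of $B$ are $\Q$-Cartier, one can take the cover defined by the finite subgroup of the local class group that they generate. For $B=0$ this is the index one cover. Since $(V,B_V)$ is lc and the $\Div(f_k)$ are Cartier divisors through $o$, we have $\sum b_k\le n$ by \cite[Theorem 18.22]{K+}. Hence
\begin{equation}\label{eq-q}
q\le n/\min I.
\end{equation}

Let $E$ be a divisor over $x$ with $a(E,X,B)\le1$. The extensions of $\ord_E$ to $\C(V)$ form one $G$-orbit. Let $v(f)$ be the minimum of their values on $f$. They all take the same value on an eigenfunction. Put
\[
\fa_p=\{f\in R\mid v(f)\ge p\},\qquad \gr_ER=\bigoplus_{p\ge0}\fa_p/\fa_{>p}.
\]
By \cite[Corollary 1.4.3]{BCHM} and a relative minimal model program, there is a projective birational morphism $Y\to X$ on which $E$ is a divisor and $-E$ is relatively ample. Let $E'$ be the pullback of $E$ to the normalization $Y'$ of $Y$ in $\C(V)$. Then $\fa_p=H^0(Y',\lfloor-pE'\rfloor)$, so the algebra $\bigoplus_p\fa_p$, where $p$ runs over $\frac1{|G|}\Z_{\ge0}$, is finitely generated. Consequently $\gr_ER$ is finitely generated, and each power of $\fm_o$ contains $\fa_p$ for $p\gg0$.

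\begin{defn}\label{def-M}
The ring $\gr_ER$ is graded by pairs $(p,\chi)$, where $\chi$ is a character of $G$. We denote by $M(E)$ the number of pairs that occur as degrees in a minimal homogeneous set of generators.
\end{defn}

\subsection{Dualizing modules}
For a finitely generated $\C$-domain $T$, not necessarily normal, we regard the dualizing module $\omega_T$ as a submodule of the space of rational top forms \cite{KW}. If $T$ is normal, it consists of the forms that are regular in codimension one. For a finite extension $T\subset T'$, duality gives
\[
\omega_{T'}=\{\eta\mid\Tr(T'\eta)\subset\omega_T\}.
\]
We use two special cases.
\begin{itemize}
\item[(D1)] If $T\subset T'$ is finite and birational, then $\omega_{T'}\subset\omega_T$.
\item[(D2)] If $T'=\bigoplus_{l=0}^{r-1}T\sigma^l$ with $\sigma^r\in T$, then $\omega_{T'}=\bigoplus_{l=0}^{r-1}\sigma^{l+1-r}\omega_T$.
\end{itemize}

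\begin{lem}\label{lem-dilate}
Let $S$ be a finitely generated Cohen--Macaulay $\C$-domain with $\omega_S=S\theta$. Let $0\ne s\in S$, let $y_1,\dots,y_c\in S$, and let $k_1,\dots,k_c$ be nonnegative integers. Then $T=S[y_1/s^{k_1},\dots,y_c/s^{k_c}]$ satisfies
\[
\omega_T\subset T\cdot s^{-(k_1+\dots+k_c)}\theta.
\]
\end{lem}

\begin{proof}
Put $P=S[u_1,\dots,u_c]$ and $g_i=s^{k_i}u_i-y_i$. The ring $T$ is a quotient of $P/(g_1,\dots,g_c)$, and $\omega_T=\Ext^c_P(T,\omega_P)$ because $P$ is Cohen--Macaulay. The Koszul complex of the $g_i$ is a finite complex of free modules with an augmentation to $T$. Dualizing the augmentation gives
\[
\omega_T\longrightarrow\omega_P/(g_1,\dots,g_c)\omega_P\longrightarrow\omega_P\otimes_PT\simeq T.
\]
After inverting $s$, the Koszul complex is a resolution of $T[1/s]=S[1/s]$, and this map becomes the adjunction isomorphism. As $\omega_T$ is torsion free, the map is injective. The element $1\in T$ corresponds to the residue of $\theta\wedge du_1\wedge\dots\wedge du_c/(g_1\cdots g_c)$, which is $\pm s^{-\sum k_i}\theta$.
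\end{proof}

The $g_i$ in this proof are not required to form a regular sequence.

\subsection{Limits of closed subgroups}
We recall the compactness statement behind \cite{Law}.

\begin{lem}\label{lem-limit}
Let $\Gamma_i$ be a sequence of closed subgroups of $\R^d$ containing $\Z^d$. After passing to a subsequence, there is a closed subgroup $\Gamma$ containing all $\Gamma_i$ such that every point of $\Gamma$ is a limit of points $p_i\in\Gamma_i$. The identity component $U$ of $\Gamma$ is a linear subspace and is open in $\Gamma$, and $\Gamma/(U+\Z^d)$ is finite.
\end{lem}

\begin{proof}
Let $\Xi_i\subset\Z^d$ be the group of characters of $\R^d/\Z^d$ that are trivial on $\Gamma_i$. We may assume that the indicator functions of the $\Xi_i$ converge pointwise to that of a subgroup $\Xi$. Since $\Xi$ is finitely generated, we may also assume that $\Xi\subset\Xi_i$ for all $i$. Let $\Gamma\subset\R^d$ be the annihilator of $\Xi$. It contains every $\Gamma_i$.

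These indicator functions are the Fourier coefficients of the Haar probability measures of $\Gamma_i/\Z^d$ and $\Gamma/\Z^d$. So the measures converge weakly, and an open set meeting $\Gamma$ meets $\Gamma_i$ for all large $i$. The last assertion holds for every closed subgroup containing $\Z^d$.
\end{proof}

\section{Proof of the main theorem}

In the first two subsections we fix one germ, a Gorenstein cover, and a divisor $E$ over $x$ with
\[
a=a(E,X,B)=\mld_x(X,B)\le1.
\]
We write $M=M(E)$.

\subsection{Rees algebras}
Let $(w_j,\chi_j)$, $1\le j\le M$, be the degrees of the minimal generators of $\gr_ER$. Lift the minimal generators of degree $(w_j,\chi_j)$ to functions of character $\chi_j$, and let $W_j\subset R$ be the vector space spanned by the lifts. Every nonzero element of $W_j$ has value $w_j>0$. Give it weight $w_j$. After shrinking $X$, the following hold.
\begin{itemize}
\item[(a)] The ideal $\fa_p$ is generated by the monomials of weight at least $p$ in elements of the $W_j$. In particular the $W_j$ generate $\fm_o$.
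\item[(b)] $R=R^G[W_1,\dots,W_M]$. In particular the $\chi_j$ generate the character group of $G$.
\item[(c)] There are $y_{j1},\dots,y_{jn}\in W_j$ such that $W_j$ is integral over the ideal $(y_{j1},\dots,y_{jn})$.
\end{itemize}
Indeed, (a) holds modulo $\fa_{p'}$ for every $p'$, so it holds at $o$ by Krull's intersection theorem. It then holds on $V$ once $o$ is the only common zero of the $W_j$. Statement (b) follows from (a) and Nakayama's lemma over $\mathcal O_{X,x}$. For (c), $n$ general linear combinations of the generators of an ideal of $\mathcal O_{V,o}$ generate a reduction of that ideal \cite[Chapter 8]{HS}.

Choose a generator $\Omega$ of $\omega_V$ that is an eigenform. Let $A$ be the common value of $A_\Omega$ on the extensions of $\ord_E$. Thus
\[
a=A-\sum_kb_kv(f_k).
\]
Let $\psi_0,\psi_1,\dots,\psi_q$ be the characters of $\Omega,f_1,\dots,f_q$, and put $L=M+1+q$. We define a lattice $\Z^L\subset\Lambda\subset\Q^L$. It consists of the vectors congruent to
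\begin{equation}\label{eq-lattice}
\big(\langle\chi_1,h\rangle,\dots,\langle\chi_M,h\rangle,\ \langle\psi_0,h\rangle,\dots,\langle\psi_q,h\rangle\big)
\end{equation}
for some $h\in G$. By (b), the vector determines $h$.

The vector
\[
z=\big(w_1,\dots,w_M,\ A,\ v(f_1),\dots,v(f_q)\big)
\]
belongs to $\Lambda$. To see this, note that $v$ is integral on $\C(X)$. Hence there is $g\in G$ such that $v(\varphi)\equiv\langle\chi,g\rangle$ for every nonzero rational function $\varphi$ of any character $\chi$. Writing $\Omega$ as an eigenfunction times the pullback of a rational form on $X$, we also get $A\equiv\langle\psi_0,g\rangle$.

Let $\tau$ be a variable and $\sigma=\tau^{1/r}$. We always take $r$ divisible by $|G|$ and by the denominators of the rational numbers under discussion. For $h\in G$, let $\tilde h$ be the automorphism of $\C(V)(\sigma)$ that acts as $h^*$ on $\C(V)$ and multiplies $\sigma$ by $\exp(2\pi\sqrt{-1}/r)$. If $f$ has character $\chi$, then $f\tau^{-p}$ is $\tilde h$-invariant exactly when $p\equiv\langle\chi,h\rangle$.

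For positive rational numbers $w'_j\equiv\langle\chi_j,h\rangle$, define
\[
T(w')=R^G[\tau,\ W_1\tau^{-w'_1},\dots,W_M\tau^{-w'_M}].
\]

\begin{lem}\label{lem-round}
Let $T=T(w')$. Then
\[
R[\sigma,\ W_1\tau^{-w'_1},\dots,W_M\tau^{-w'_M}]=T[\sigma]=\bigoplus_{l=0}^{r-1}T\sigma^l,
\]
and $\Frac T$ is the fixed field of $\tilde h$. If $\varphi\in\Frac T$ and $\varphi\tau^c\in T[\sigma]$ for some $c<1$, then $\varphi\in T$.
\end{lem}

\begin{proof}
We have $W_j\subset\tau^{w'_j}T$, so the first equality follows from (b). The ring $T$ is fixed by $\tilde h$. Hence the $T\sigma^l$ are the eigenspaces of $\tilde h$ on $T[\sigma]$. This gives the second equality and the description of $\Frac T$. Finally, the eigenvector $\varphi\tau^c$ must lie in $T\tau^{c-\lfloor c\rfloor}$. So $\varphi\in T\tau^{-\lfloor c\rfloor}\subset T$.
\end{proof}

\begin{lem}\label{lem-rees}
\leavevmode
\begin{enumerate}
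\item The ring $S=T(w)$ is normal, $S/\tau S=\gr_ER$, and $\omega_S$ is generated by $\tau^{-A}\Omega\wedge d\tau$.
\item The ring $\gr_ER$ is Cohen--Macaulay.
\item For $\lambda\in\Q_{>0}$, the ring
\[
S_\lambda=R[\sigma,\ W_1\tau^{-\lambda w_1},\dots,W_M\tau^{-\lambda w_M}]=\bigoplus_{p\in\frac1r\Z}\fa_{p/\lambda}\,\tau^{-p}
\]
is Cohen--Macaulay, and $\omega_{S_\lambda}$ is generated by $\tau^{-\lambda A}\Omega\wedge d\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The two descriptions of $S_\lambda$ agree by (a). The second gives $S_\lambda/\sigma S_\lambda=\gr_ER$ and $S_\lambda[1/\sigma]=R[\sigma^{\pm1}]$.

For an extension $v'$ of $\ord_E$, let $u'$ be the Gauss extension of $r\lambda v'$ with $u'(\sigma)=1$. Then $S_\lambda$ is the intersection of $R[\sigma^{\pm1}]$ with the valuation rings of the finitely many $u'$. So it is normal, and each component of $\Div(\sigma)$ defines one of the $u'$. By Lemma \ref{lem-gauss}, the form $\Omega\wedge d\sigma$ has order $r\lambda A$ along each component. This proves the formula for $\omega_{S_\lambda}$. Since $S_1=\bigoplus_{l<r}S\sigma^l$ and $d\tau=r\sigma^{r-1}d\sigma$, part (1) follows, using (D2).

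On $\Spec S$ consider the divisor
\[
\Delta=\sum_kb_k\Div\big(f_k\tau^{-v(f_k)}\big)+(1-a)\Div(\tau).
\]
It is effective because $a\le1$. We claim that $(\Spec S,\Delta)$ is klt. By equivariant resolution, it suffices to test divisors over $\Spec S$ that are invariant under the scaling of $\sigma$. Extend the valuation of such a divisor to a valuation $u$ of $\C(V)(\sigma)$, and let $u_0$ be as in Lemma \ref{lem-gauss}. Since $R$ is integral over $R^G\subset S$, the valuation $u_0$ has a center on $V$. It is not trivial. Otherwise $u\ge0$ on both $\tau$ and $W_j\tau^{-w_j}$ would force $u(\tau)=0$, and $u$ would be trivial. Lemma \ref{lem-gauss} gives
\begin{align*}
A_{\Spec S,\Delta}(u)&=A_{V,B_V}(u_0)+\Big(1-A+\sum_kb_kv(f_k)-(1-a)\Big)u(\tau)\\
&=A_{V,B_V}(u_0)>0.
\end{align*}
This proves the claim.

Klt singularities are Cohen--Macaulay \cite[Theorem 5.22]{KM}. Hence $S$ and $S/\tau S$ are Cohen--Macaulay, which is (2). Now $S_\lambda/\sigma S_\lambda$ and $S_\lambda[1/\sigma]$ are both Cohen--Macaulay, and therefore so is $S_\lambda$.
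\end{proof}

\subsection{Changing the weights}
The following proposition produces divisors from new weights. It makes no assumption on the new tangent cone $\Spec(T(w')/\tau)$.

\begin{prop}\label{prop-key}
Let $z'=(w'_1,\dots,w'_M,\alpha,\gamma_1,\dots,\gamma_q)\in\Lambda$. Suppose that
\[
z'=\lambda z+(\nu_1,\dots,\nu_M,\ \epsilon_0,\epsilon_1,\dots,\epsilon_q),
\]
where $\lambda\in\Q_{>0}$ and
\begin{equation}\label{eq-small}
\nu_j\ge0,\qquad n\sum_j\nu_j-\epsilon_0<1,\qquad\epsilon_k<1\quad(1\le k\le q).
\end{equation}
Put $a'=\alpha-\sum_kb_k\gamma_k$. Then $a\le a'$.

If moreover $a'=a$, $\lambda>1/2$, and $E$ is the only divisor computing $\mld_x(X,B)$, then $w'_j=w_j$ for all $j$.
\end{prop}

\begin{proof}
Let $h\in G$ correspond to $z'$ in \eqref{eq-lattice}. Put $T=T(w')$ and
\[
\theta=\tau^{-\alpha}\,\Omega\wedge d\tau.
\]
This form is $\tilde h$-invariant, so it is a rational top form on $\Spec T$.

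\medskip
\emph{Step 1. We show that}
\begin{equation}\label{eq-dual}
\omega_T\subset T\theta\qquad\text{and}\qquad f_k\tau^{-\gamma_k}\in T.
\end{equation}
Since $\nu_j\ge0$, we have inclusions
\[
S_\lambda\ \subset\ T':=S_\lambda\big[\,y_{jl}\tau^{-w'_j}\mid 1\le j\le M,\ 1\le l\le n\,\big]\ \subset\ T[\sigma].
\]
The element $y_{jl}\tau^{-w'_j}$ is the quotient of $y_{jl}\tau^{-\lambda w_j}\in S_\lambda$ by $\sigma^{r\nu_j}$. Lemmas \ref{lem-dilate} and \ref{lem-rees}(3) give
\[
\omega_{T'}\subset T'\,\tau^{-\kappa}\,\Omega\wedge d\sigma,\qquad\kappa=\lambda A+n\sum_j\nu_j.
\]
By (c), the elements of $W_j\tau^{-w'_j}$ are integral over $T'$. So $T[\sigma]$ is finite and birational over $T'$, and (D1) gives
\[
\omega_{T[\sigma]}\subset T[\sigma]\,\tau^{-\kappa}\,\Omega\wedge d\sigma.
\]
Take an element $\varphi\theta$ of $\omega_T$, with $\varphi\in\Frac T$. By (D2), the form $\varphi\tau^{-\alpha}\Omega\wedge d\sigma$ lies in $\omega_{T[\sigma]}$. Thus $\varphi\tau^{\kappa-\alpha}\in T[\sigma]$. Since $\kappa-\alpha=n\sum\nu_j-\epsilon_0<1$, Lemma \ref{lem-round} shows that $\varphi\in T$.

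Similarly, $f_k\tau^{-\gamma_k}$ belongs to $\Frac T$, and
\[
(f_k\tau^{-\gamma_k})\,\tau^{\epsilon_k}=f_k\tau^{-\lambda v(f_k)}\in S_\lambda\subset T[\sigma].
\]
As $\epsilon_k<1$, the same lemma gives $f_k\tau^{-\gamma_k}\in T$.

\medskip
\emph{Step 2. We construct a divisor over $x$.}
Take a large multiple of an extension of $\ord_E$, and its Gauss extension with value $1$ on $\tau$. This valuation is nonnegative on $T$, so $\tau$ is not a unit in the normalization $\overline T$ of $T$. Let $D$ be any component of $\Div(\tau)$ on $\Spec\overline T$, and put $e=\ord_D\tau\ge1$.

The divisor $D$ is invariant under the scaling of $\sigma$. Extend $\ord_D$ to a valuation $u$ of $\C(V)(\sigma)$, and let $u_0$ be as in Lemma \ref{lem-gauss}. We have $u\ge0$ on $T$. Therefore $u_0\ge0$ on $R$, and
\begin{equation}\label{eq-orders}
u_0(f)\ge ew'_j>0\quad(f\in W_j),\qquad u_0(f_k)\ge e\gamma_k.
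\end{equation}
In particular $u_0$ is centered at $o$. It is integral on $\C(X)\subset\Frac T$, so its restriction to $\C(X)$ is $l\ord_F$, for a divisor $F$ over $x$ and an integer $l\ge1$.

By (D1) and \eqref{eq-dual}, we have $\omega_{\overline T}\subset\overline T\theta$. Hence $\ord_D\theta\le0$, that is, $A_\theta(u)\le1$. Lemma \ref{lem-gauss} turns this into $A_\Omega(u_0)+e(1-\alpha)\le1$. Together with \eqref{eq-orders}, we obtain
\begin{equation}\label{eq-main}
a\ \le\ l\,a(F,X,B)=A_{V,B_V}(u_0)\ \le\ 1-e(1-a').
\end{equation}
If $a'\le1$, the right-hand side is at most $a'$. If $a'>1$, then $a\le a'$ holds trivially. This proves the first assertion.

\medskip
\emph{Step 3. The case of equality.}
Now make the additional assumptions. For every $D$ in Step 2, inequality \eqref{eq-main} gives $l=1$ and $F=E$. So $u_0$ extends $\ord_E$. By \eqref{eq-orders}, we have $w_j\ge ew'_j\ge e\lambda w_j$, and hence $e=1$.

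It follows that $w_j-w'_j$ is the order along $D$ of the nonzero elements of $W_j\tau^{-w'_j}$. So it is a nonnegative integer. Thus $h=g$, $T\subset S$, and $T[1/\tau]=S[1/\tau]$. Every $\ord_D$ is nonnegative on $S$, so $S\subset\overline T$. Therefore $S$ is finite over $T$, and
\[
S\,\tau^{-A}\Omega\wedge d\tau=\omega_S\subset\omega_T\subset T\,\tau^{-\alpha}\Omega\wedge d\tau.
\]
The number $A-\alpha$ is an integer because $h=g$. Since $a'=a$, it equals $\sum b_k(v(f_k)-\gamma_k)$, which is nonnegative by \eqref{eq-orders}. We conclude that $S=T$.

Consequently $\gr_ER=S/\tau S$ is generated by the images of the spaces $W_j\tau^{-w'_j}$, since $R^G$ maps to the constants. The image of the $j$-th space is zero if $w'_j<w_j$. Each degree $(w_j,\chi_j)$ contains a minimal generator, so $w'_j=w_j$ for every $j$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
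Take a sequence of germs, covers and divisors as in the theorem. We add an index $i$ to the notation above. By \eqref{eq-q} and the DCC, we may pass to a subsequence such that $M(E_i)$ and $q_i$ are constant, each sequence $b_{k,i}$ is nondecreasing with limit $b_k$, and $a_i$ converges to a number $a$. We write $M=M(E_i)$ and $q=q_i$.

Use coordinates $(\nu_1,\dots,\nu_M,\epsilon_0,\dots,\epsilon_q,s)$ on $\R^{L+1}$, and set
\[
\Gamma_i=(\Lambda_i\times\Z)+\R\cdot(z_i,-1).
\]
The vector $z_i$ is rational. So $\Gamma_i$ is a closed subgroup containing $\Z^{L+1}$, and its rational points are dense in it. Pass to a subsequence as in Lemma \ref{lem-limit}, with limit $\Gamma$ and identity component $U$. Put
\[
U^+=\{p\in U\mid\nu_j(p)>0\text{ for all }j\}.
\]
This is an open cone in $U$. The line through $(z_i,-1)$ lies in $\Gamma$, and hence
\begin{equation}\label{eq-in}
(z_i,-1)\in U^+\quad\text{for all }i.
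\end{equation}
Consider the linear forms
\[
\ell_i=\epsilon_0-\sum_{k=1}^qb_{k,i}\epsilon_k+a_is,\qquad
\ell=\lim\ell_i=\epsilon_0-\sum_{k=1}^qb_k\epsilon_k+as.
\]
We claim that
\begin{equation}\label{eq-pos}
\ell\ge0\quad\text{on }U^+.
\end{equation}

Call a point \emph{small} if it satisfies \eqref{eq-small} with all $\nu_j>0$, and $s>-1/2$. This is an open condition, and every point of $U^+$ has a small positive multiple. Let $p\in U^+$ be small. Choose rational points $p_i=(\xi_i,s_i)\in\Gamma_i$ converging to $p$. They are small for large $i$.

Write $p_i=(\zeta,k)+c(z_i,-1)$ with $\zeta\in\Lambda_i$, $k\in\Z$ and $c\in\R$. Then
\[
z'_i:=(1+s_i)z_i+\xi_i=\zeta+(1+k)z_i\in\Lambda_i.
\]
Proposition \ref{prop-key} applies to $z'_i$, with $\lambda=1+s_i$ and
\begin{equation}\label{eq-aprime}
a'=a_i+\ell_i(p_i).
\end{equation}
Hence $\ell_i(p_i)\ge0$. In the limit, $\ell(p)\ge0$. This proves \eqref{eq-pos}.

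\medskip
(1) Suppose that the $a_i$ are strictly increasing, so that $a_i<a$. By \eqref{eq-in} and \eqref{eq-pos},
\[
a\le A_i-\sum_kb_k\,v_i(f_{k,i})\le A_i-\sum_kb_{k,i}\,v_i(f_{k,i})=a_i.
\]
This is a contradiction.

\medskip
(2) Suppose that the indices tend to infinity. Here $a_i=a$, and we may assume that $b_{k,i}=b_k$. Then $\ell=\ell_i$ has rational coefficients and vanishes at the point $(z_i,-1)$ of $U^+$. A linear form that is nonnegative on an open set and vanishes at a point of it is zero. Thus
\begin{equation}\label{eq-zero}
\ell|_U=0.
\end{equation}
Since $\Gamma/(U+\Z^{L+1})$ is finite, there is a positive integer $m$ with $m\ell(\Gamma)\subset\Z$ and $mb_k\in\Z$ for all $k$. Evaluating $m\ell$ on $\Lambda_i\times\{0\}$ shows that the character $\psi_{0,i}^m\prod_k\psi_{k,i}^{-mb_k}$ of $G_i$ is trivial. So the $m$-canonical form
\[
\Omega_i^{\otimes m}\Big/\prod_kf_{k,i}^{mb_k}
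\]
is invariant. It descends to an $m$-canonical form on $X_i$ with divisor $-mB_i$. Hence $m(K_{X_i}+B_i)\sim0$ for all $i$, a contradiction.

\medskip
(3) Suppose that the data $(|G_i|,w_i)$ are pairwise distinct, where $w_i=(w_{1,i},\dots,w_{M,i})$. As in (2), we may assume that $\ell_i=\ell$ and that \eqref{eq-zero} holds. Let $\rho\colon\R^{L+1}\to\R^{M+1}$ be the projection to the coordinates $(\nu,s)$.

Let $p\in U^+$ be small, and choose $p_i\to p$ as above. For large $i$ we have $p_i\in U$, because $U$ is open in $\Gamma$. So $a'=a$ in \eqref{eq-aprime}. The second assertion of Proposition \ref{prop-key} then gives
\[
\rho(p_i)\in\R\cdot(w_i,-1).
\]
If $\dim\rho(U)\ge2$, we could apply this to two small points of $U^+$ with linearly independent images. Their approximations would have linearly independent images on one line, which is absurd. Hence $\rho(U)$ is a line. By \eqref{eq-in}, all $w_i$ are equal to one rational vector $w$.

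Let $N$ be the order of $\Gamma/(U+\Z^{L+1})$. For $h\in G_i$, let $\beta\in\Q^M$ represent $(\langle\chi_{j,i},h\rangle)_j$. Then $(\beta,0)\in\rho(\Gamma)$, so
\[
(N\beta,0)\in\R\cdot(w,-1)+\Z^{M+1}.
\]
It follows that $N\beta\in\Z w+\Z^M$. Thus $\beta$ has bounded denominators. Since $\beta$ determines $h$, the orders $|G_i|$ are bounded. This contradicts the choice of the sequence.
\end{proof}

\section{Applications}

\subsection{Weighted blow-ups}

\begin{proof}[Proof of Corollary \ref{cor-weighted}]
The map $V\to X$ is a Gorenstein cover with $B=0$ and $q=0$. The graded ring of the weight filtration on $\mathcal O_{V,o}$ is the coordinate ring of the weighted tangent cone. By assumption it is a domain, so the filtration comes from a $G$-invariant divisorial valuation. After rescaling, this valuation restricts to $\ord_E$. Being invariant, it is the only extension of $\ord_E$.

Thus $\gr_ER$ is generated by the $M$ coordinates, which are homogeneous, and $M(E)\le M$. Also $\dim X\le M$. Parts (1), (2) and (3) now follow from the corresponding parts of Theorem \ref{main}, with $a=1$ in the last two.
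\end{proof}

\subsection{Arbitrary finite quotients}
For the ascending chain condition the group need not be abelian. The bound on the number of generators can also be replaced by a bound on a multiplicity.

\begin{cor}\label{cor-general}
Fix positive integers $n$ and $M$. Let $o\in V$ be a klt germ of dimension $n$ with $K_V$ Cartier, and let $G$ be any finite group of automorphisms of the germ. Put $X=V/G$, let $x$ be the image of $o$, and define $B$ by requiring that $K_X+B$ pull back to $K_V$. Suppose that $\mld_x(X,B)\le1$ is computed by a divisor $E$. Suppose also that $\ord_E$ has an extension $v$ to $\C(V)$ such that $\gr_v\mathcal O_{V,o}$ has embedding dimension at most $M$, or multiplicity at most $M$, at its vertex. Then $\mld_x(X,B)$ belongs to a set that satisfies the ACC and depends only on $n$ and $M$.
\end{cor}

\begin{proof}
The inertia group $G_0\subset G$ of $v$ is cyclic. Let $(x_0\in X_0,B_0)$ be the corresponding quotient pair of $V$. The restriction of $v$ to $\C(X_0)$ is unramified over $\ord_E$, so it is $\ord_{E_0}$ for a divisor $E_0$ over $x_0$. We have $a(E_0,X_0,B_0)=a(E,X,B)$.

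Every divisor over $x_0$ restricts to a positive integral multiple of a divisor over $x$. Hence $E_0$ computes $\mld_{x_0}(X_0,B_0)=\mld_x(X,B)$. The valuation $v$ is the only extension of $\ord_{E_0}$, so $\gr_{E_0}R=\gr_v\mathcal O_{V,o}$.

This ring is Cohen--Macaulay by Lemma \ref{lem-rees}(2). The embedding dimension of a Cohen--Macaulay local ring of dimension $n$ and multiplicity $e$ is at most $e+n-1$, by Abhyankar's inequality. In either case, therefore, $M(E_0)\le M+n-1$. We conclude by Theorem \ref{main}(1).
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[Am1]{Am1} F. Ambro, \emph{The set of toric minimal log discrepancies}, Cent. Eur. J. Math. \textbf{4} (2006), 358--370.

\bibitem[Am2]{Am2} F. Ambro, \emph{On the classification of toric singularities}, in: Combinatorial aspects of commutative algebra, Contemp. Math. \textbf{502}, Amer. Math. Soc., 2009.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

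\bibitem[Bo]{Bo} A. Borisov, \emph{Minimal discrepancies of toric singularities}, Manuscripta Math. \textbf{92} (1997), 33--45.

\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[Fu]{Fu} O. Fujino, \emph{The indices of log canonical singularities}, Amer. J. Math. \textbf{123} (2001), 229--253.

\bibitem[HLQ]{HLQ} J. Han, J. Liu, L. Qi, \emph{ACC for local volumes}, preprint, 2024.

\bibitem[HLS]{HLS} J. Han, J. Liu, V. V. Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem[He]{He} D. Hensley, \emph{Lattice vertex polytopes with interior lattice points}, Pacific J. Math. \textbf{105} (1983), 183--191.

\bibitem[HS]{HS} C. Huneke, I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge Univ. Press, 2006.

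\bibitem[Ji]{Ji} C. Jiang, \emph{A gap theorem for minimal log discrepancies of non-canonical singularities in dimension three}, arXiv:1904.09642.

\bibitem[JL]{JL} C. Jiang, H. Liu, \emph{Boundedness of log pluricanonical representations of log Calabi--Yau pairs in dimension 2}, Algebra Number Theory \textbf{15} (2021).

\bibitem[Ka]{Ka1} M. Kawakita, \emph{The index of a threefold canonical singularity}, Amer. J. Math. \textbf{137} (2015), 271--280.

\bibitem[K+]{K+} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211}, 1992.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[KW]{KW} E. Kunz, R. Waldi, \emph{Regular differential forms}, Contemp. Math. \textbf{79}, Amer. Math. Soc., 1988.

\bibitem[Lan]{La} A. Landi, \emph{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

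\bibitem[Law]{Law} J. Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in: Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{4}, Amer. Math. Soc., 1991.

\bibitem[LX]{LX} J. Liu, L. Xiao, \emph{An optimal gap of minimal log discrepancies of threefold non-canonical singularities}, arXiv:1909.08759.

\bibitem[NS1]{NS1} Y. Nakamura, K. Shibata, \emph{Inversion of adjunction for quotient singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[NS2]{NS2} Y. Nakamura, K. Shibata, \emph{Shokurov's index conjecture for quotient singularities}, preprint, 2022.

\bibitem[NS3]{NS3} Y. Nakamura, K. Shibata, \emph{A non-klt counterexample to Shokurov's index conjecture}, arXiv:2608.28038.

\bibitem[OAI1]{OAI1} OpenAI, \emph{Uniform indices for semi-log-canonical log Calabi--Yau pairs}, preprint, 5 October 2026, github.com/openai/math.

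\bibitem[OAI2]{OAI2} OpenAI, \emph{Bounded klt complements for Fano contractions}, preprint, 25 September 2026, github.com/openai/math.

\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical singularities}, in: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem[Sh]{Sh} V. V. Shokurov, \emph{Letters of a bi-rationalist V: Mld's and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\end{thebibliography}

\end{document}
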